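\documentclass[prd,aps,nofootinbib,amsmath]{revtex4}

\begin{document}

\title{Three-parton contributions to the $B\to\pi$ form factors beyond leading power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}

We derive, at first order in $\alpha_s$, three-parton contributions to the
large-recoil relations among the $B\to\pi$ form factors $F_+$, $F_0$ and
$F_T$. The twist-3 hard kernels are obtained from on-shell partons with
complex transverse momenta, and are shown to be gauge invariant. For the
relation between the tensor and vector form factors we find the complete
$1/m_B$ correction. It contains the three-parton distribution amplitudes of
both mesons, and is free of endpoint singularities. For the relation between
$F_0$ and $F_+$ we obtain the chirally enhanced $1/m_B$ correction, including
the three-parton-to-three-parton amplitude. The known leading-power
coefficient functions are reproduced as a check.

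\end{abstract}

\maketitle

\section{INTRODUCTION}

Form factors for $B$ meson decays into an energetic light meson are commonly
analyzed by convoluting hard kernels with meson wave functions. In the $k_T$
factorization \cite{BS,LS} the $B\to\pi$ form factors have been studied at
two-parton twist-3 level \cite{TLS} and at next-to-leading order in $\alpha_s$
\cite{LSW,CFY}. Chen and Li added the three-parton Fock states \cite{CL12},
following their work on the pion form factor \cite{CL11}. They calculated
amplitudes with an extra gluon in one of the two mesons, which correct the
single form factor $f_2$, and estimated an effect of a few percent. The gauge
invariance of such kernels, which involve off-shell partons, has been
disputed \cite{FMW}. In the soft-collinear effective theory, three-parton
states are known to enter already at leading power, through the soft form
factor $\xi$ \cite{BF04,LN}. Their tree-level coefficient functions have been
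derived \cite{LN,MS,Boer}, most recently in \cite{BBF}, but the convolutions
diverge at the endpoints. A convergent three-parton term has lately been found
in a different quantity, the nonlocal amplitude for
$B\to\pi\ell^+\ell^-$ \cite{HWZ}.

The form factor $\xi$ is common to $F_+$, $F_0$ and $F_T$, so it drops out of
two relations among them. The leading-power corrections to these relations are
known \cite{BF01,BY}. One of them, the Isgur-Wise relation between the tensor
and vector form factors \cite{IW}, receives no such correction from
lowest-order spectator scattering \cite{BCDF,Hill}. No relation survives at
relative order $1/m_B$ \cite{BCDF}, where power corrections to the form factors
have been estimated with light-cone sum rules \cite{Cui}. To our knowledge no
factorization formula has been given at this order.

In this paper we go one power beyond the three-parton results quoted above.
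Our main result, Eq.~(\ref{main}), is the complete $O(\alpha_s/m_B)$ correction
to the Isgur-Wise relation. It depends on one convergent moment of each
three-parton distribution amplitude, so the three-parton effect is calculable
without any endpoint prescription. The second result, Eq.~(\ref{odd}), is the
$1/m_B$ correction to the other relation that is proportional to the chiral
scale $m_0$. It requires the amplitude with three partons in both mesons, which
is absent from \cite{CL12,BBF}. The chiral-even correction to this second
relation involves twist 4, and is not calculated here.

\section{GAUGE INVARIANCE}

Gauge dependence enters $k_T$-dependent kernels because the partons are off
shell by $k_T^2$. We show in this section that the kernels needed here can be
extracted with nonzero transverse momenta and on-shell partons. We first count
powers, then identify the relevant configuration, and finally prove gauge
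invariance.

For any vector we write
\begin{eqnarray}
V^\pm=V^0\pm V^3,\qquad V=V^1+iV^2,\qquad \tilde V=V^1-iV^2,
\end{eqnarray}
so that $V^\mu V_\mu=V^+V^--V\tilde V$. The $B$ meson momentum is $P_1=m_Bv$
with $v^\pm=1$. The pion momentum has the single component
$P_2^+=Q=\eta m_B$, where $\eta=1-q^2/m_B^2$ and $q=P_1-P_2$. The pion and
light-quark masses are neglected unless stated otherwise. The expansion
parameter is $\epsilon=\Lambda/Q$, with $\Lambda$ a hadronic scale and
$Q\sim m_b$. We consider $\bar B^0\to\pi^+$, and evaluate the conjugate matrix
elements $\langle\bar B|\bar b\Gamma u|\pi\rangle$.

Let $D^\mu=i\partial^\mu+A^\mu$, with the coupling absorbed into $A^\mu$.
Decompose the Weyl spinors of a quark field as $q^R=(q^R_+,q^R_-)^T$ and
$q^L=(-q^L_-,q^L_+)^T$. The field equations are
\begin{eqnarray}
D^-q^R_+=\tilde Dq^R_--mq^L_-,&\qquad& D^+q^R_-=Dq^R_++mq^L_+,\nonumber\\
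D^-q^L_+=Dq^L_-+mq^R_-,&\qquad& D^+q^L_-=\tilde Dq^L_+-mq^R_+,\label{dirac}
\end{eqnarray}
\begin{eqnarray}
[D_\alpha,[D^\alpha,D^\mu]]=g^2J^\mu,\qquad
J^\mu=T^a\,\bar d\gamma^\mu T^ad.\label{ym}
\end{eqnarray}
Tree amplitudes are the multilinear terms of solutions built on plane waves
\cite{BG,RS}, a method applied to the leading-power form factor in
\cite{BF04}. The connected diagrams of order $\alpha_s$ are the terms of first
order in the spectator current $J^\mu$. We call these terms $a^\mu$, $\delta u$
and $\delta b$ in the gluon, $u$ quark and $b$ quark fields.

We use the gauge $A^+=0$ for collinear and exchanged gluons, and $A^-=0$ for
soft gluons. Let $k^\mu$ denote the eigenvalue of $i\partial^\mu$. The pion
supplies the quark $\varphi=u_+$, the antiquark $\chi^\dagger=d_+^\dagger$ and
possibly a gluon, with $k^+=zQ$, $xQ$ and $yQ$. The $B$ meson supplies the
antiquark $\psi=d_-$ and possibly a gluon, with $k^-=-\omega$ and $-\nu$. For the
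static heavy quark, $b^R_+=-b^L_-=h_\uparrow$ and $b^R_-=b^L_+=h_\downarrow$.
We abbreviate
\begin{eqnarray}
s=x+y=1-z,\qquad \bar x=1-x,\qquad W=\omega+\nu,\qquad M=\psi\chi^\dagger,
\end{eqnarray}
where $M$ is a color matrix. By parity it suffices to take a right-handed
spectator and to double the result.

All other components of the light fields are eliminated by the field
equations, as in the standard twist expansion \cite{EFP}. We call a transverse
momentum or an external transverse gluon an insertion, and count an extra quark
pair as two. An operator with $n$ insertions has collinear twist $2+n$. After
expanding in insertions, every denominator of a light-parton line is a $k^+$,
made of collinear momenta, or a $k^-$, made of soft momenta. Each term is thus
separately homogeneous in the two sets, with integer degrees. Dimensional
analysis and boost invariance along the third axis fix both degrees. For $n$
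insertions in total one finds
\begin{eqnarray}
a,\tilde a\sim\frac{g^2M}{Q\Lambda}\epsilon^{n/2},&\quad&
\delta u_-\sim\frac{g^2M\varphi}{Q^2\Lambda}\epsilon^{n/2}\qquad
(n\ {\rm even}),\nonumber\\
a^-\sim\frac{g^2M}{Q\Lambda}\epsilon^{(n+1)/2},&\quad&
\delta u_+\sim\frac{g^2M\varphi}{Q^2\Lambda}\epsilon^{(n-1)/2}\qquad
(n\ {\rm odd}).\label{count}
\end{eqnarray}
At zeroth order in $J^\mu$ one has $u_-=O(\epsilon)\varphi$.

For the heavy quark, Eq.~(\ref{dirac}) implies
\begin{eqnarray}
(D^-D^+-D\tilde D-m_b^2)\,b^R_-=[D^-,D]\,b^R_+,
\end{eqnarray}
and its mirror image. An energetic gluon takes the $b$ quark off shell by an
amount of order $m_bQ$. The terms linear in the exchanged gluon are of order
$m_ba^-+\Lambda a\sim\Lambda a$. Using Eq.~(\ref{dirac}) again for the plus
components, we obtain
\begin{eqnarray}
\delta b_-=O(\epsilon a/Q)\,h,\qquad
\delta b^{R\dagger}_+\simeq h_\downarrow^\dagger a/m_b,\qquad
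\delta b^{L\dagger}_+\simeq-h_\uparrow^\dagger\tilde a/m_b.\label{db}
\end{eqnarray}
In the same way, external collinear gluons alone change $b_-$ by
$O(\epsilon^2)h$ and $b_+$ by $O(\epsilon)h$.

Next consider rotations about the third axis. The fields $q^R_+$ and $q^L_-$
carry charge $1/2$, the fields $q^R_-$ and $q^L_+$ carry $-1/2$, and $\tilde D$
and $D$ carry $+1$ and $-1$. Hence $\delta u^R_-$, $\delta u^R_+$,
$\delta u^L_+$ and $\delta u^L_-$ require insertions of net charge 0, 1, 1 and 2.
The leading term of each contains exactly that number of insertions, all of the
tilded type. Moreover, both meson operators must be neutral. The insertion is
therefore soft in $\delta u^R_+$ and collinear in $\delta u^L_+$, while
$\delta u^L_-$ needs one of each kind.

We may thus set all untilded transverse momenta and external gluon fields to
zero. The background becomes
\begin{eqnarray}
D^\pm=k^\pm,\qquad D=0,\qquad \tilde D=\Pi\equiv\tilde k+S+C,\label{bg}
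\end{eqnarray}
where $S$ and $C$ are the tilded components of the soft and collinear gluons.
Every parton is on shell for arbitrary $\tilde k$, because $k_T^2=k\tilde k=0$.
The background solves Eq.~(\ref{ym}) at $J^\mu=0$ exactly, since $k^+k^-$
annihilates both $S$ and $C$. The spectator equations are solved by
\begin{eqnarray}
d_+=\frac{1}{k^-}\Pi\psi,\qquad d_-^\dagger=-\frac{1}{k^+}(\chi^\dagger\Pi),
\end{eqnarray}
where $\chi^\dagger\Pi=\chi^\dagger(S+C)-\tilde k\chi^\dagger$. The color Fierz
identity gives $J^\mu=j^\mu-{\rm tr}\,j^\mu/N_c$, with
\begin{eqnarray}
j=M,\qquad j^+=d_+\chi^\dagger,\qquad j^-=\psi d_-^\dagger,\qquad
\tilde j=d_+d_-^\dagger.
\end{eqnarray}
The sign from reordering the quark fields is restored below. This current is
covariantly conserved,
\begin{eqnarray}
k^+j^-+k^-j^+-[\Pi,j]=-\psi(\chi^\dagger\Pi)+(\Pi\psi)\chi^\dagger-[\Pi,M]=0.
\label{cons}
\end{eqnarray}

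Linearizing Eq.~(\ref{ym}) with $a^+=0$ gives
\begin{eqnarray}
k^+k^-a&=&g^2J,\nonumber\\
(k^+)^2a^-&=&[\Pi,k^+a]-[F,a]-2g^2J^+,\nonumber\\
2k^+k^-\tilde a&=&2g^2\tilde J+k^+[\Pi,a^-]+[F,a^-]-[\Pi,[\Pi,a]],\label{glu}
\end{eqnarray}
with $F=[k^+,\Pi]=yQC$. The fourth equation follows from these and
Eq.~(\ref{cons}). For the active quark, $u^R_-=0$ and $u^L_-=\Pi\varphi^L/k^+$ at
zeroth order, and
\begin{eqnarray}
k^+\delta u^R_-=a\varphi^R,&\qquad&
k^-\delta u^R_+=\Pi\,\delta u^R_--a^-\varphi^R,\nonumber\\
k^-\delta u^L_+=a\,u^L_--a^-\varphi^L,&\qquad&
k^+\delta u^L_-=\tilde a\varphi^L+\Pi\,\delta u^L_+.\label{qua}
\end{eqnarray}
These equations are triangular and have nonzero $k^+$ and $k^-$, so their
solution is unique.

Now take any covariant gauge. The covariant divergence of the gauge-fixed
equation, together with Eq.~(\ref{cons}), forces $k\cdot a=0$ order by order in
the insertions, since the exchanged gluon is off shell. The gauge-fixing term
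then drops out, and $a^\mu$ solves the linearized Eq.~(\ref{ym}). The gauge
transformation $a^\mu\to a^\mu-[D^\mu,a^+/k^+]$ removes $a^+$, and maps this
solution to the unique one above. It leaves the external plane waves and the
current $\bar b\Gamma u$ unchanged. The kernels are therefore gauge invariant,
for any number of external gluons of the type (\ref{bg}). The argument makes no
statement on $k_T^2$ terms in denominators, which belong to twist 4 and higher.

\section{HARD KERNELS}

We set $Q=g=1$ in this section and begin with the source $j^\mu$, leaving its
trace for later. With gluon insertions only,
\begin{eqnarray}
j^+=-\left(\frac SW+\frac C\omega\right)M,\quad
j^-=-M\left(\frac Sx+\frac Cs\right),\quad
\tilde j=\left(\frac SW+\frac C\omega\right)M\left(\frac Sx+\frac Cs\right).
\end{eqnarray}
Equation~(\ref{glu}) gives $a=-M/(x\omega)$ and $a^-=a^-_S+a^-_C$, where
\begin{eqnarray}
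a^-_S=\frac{1}{x^2}\left[\left(\frac2W-\frac1\omega\right)SM+\frac{MS}{\omega}\right],
\qquad
a^-_C=\frac{CM}{xs\omega}+\frac{x-y}{xs^2\omega}MC.
\end{eqnarray}
Equation~(\ref{qua}) then yields $\delta u^R_-=-M\varphi^R/(x\omega)$ and
\begin{eqnarray}
\delta u^R_+\big|_S&=&\frac{1}{x^2W}\left[\left(\frac2W-\frac{\bar x}{\omega}\right)SM
+\frac{MS}{\omega}\right]\varphi^R,\nonumber\\
\delta u^L_+\big|_C&=&\frac{1}{\omega^2}\left[\left(\frac{1}{x\bar x}
+\frac{x-y}{xs^2}\right)MC+\frac{CM}{xs}\right]\varphi^L,\nonumber\\
\delta u^L_+\big|_S&=&\frac1W\left[\left(\frac2W-\frac1\omega\right)\frac{SM}{x^2}
+\left(\frac{1}{xz}+\frac{1}{x^2}\right)\frac{MS}{\omega}\right]\varphi^L.
\end{eqnarray}
The terms with one gluon of each kind obey
\begin{eqnarray}
-2sW\tilde a&=&2\tilde j+s[S,a^-_C]+(s+y)[C,a^-_S]-[S,[C,a]]-[C,[S,a]],\nonumber\\
\delta u^L_-&=&\tilde a\varphi^L+S\,\delta u^L_+\big|_C+C\,\delta u^L_+\big|_S.
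\end{eqnarray}
The coefficients of the six orderings of $S$, $C$ and $M$ are listed in
Table~\ref{words}.

\begin{table}[t]
\begin{center}
\renewcommand{\arraystretch}{2.2}
\begin{tabular}{c||c|c}\hline\hline
$w$ & $\tilde a_w$ & $H_w$\\\hline
$SMC$ & $\dfrac{y[(3x+2y)\omega-yW]}{x^2s^2\omega W^2}$ &
$\tilde a_{SMC}+\dfrac{1}{\omega^2}\left(\dfrac{1}{x\bar x}+\dfrac{x-y}{xs^2}\right)$\\
$CMS$ & $-\dfrac{y}{x^2s\omega W}$ & $\dfrac{1}{xzs\omega W}$\\
$SCM$ & $-\dfrac{1}{xs\omega W}$ & $\dfrac{\nu}{xs\omega^2W}$\\
$CSM$ & $\dfrac{yW-(x+2y)\omega}{x^2s\omega W^2}$ & $-\dfrac{\nu}{xs\omega W^2}$\\
$MSC$ & $\dfrac{y}{x^2s\omega W}$ & $\tilde a_{MSC}$\\
$MCS$ & $-\dfrac{y}{xs^2\omega W}$ & $\tilde a_{MCS}$\\\hline\hline
\end{tabular}
\end{center}
\caption{Coefficients in $\tilde a=\sum_w\tilde a_ww$ and
$\delta u^L_-=\sum_wH_ww\,\varphi^L$.}\label{words}
\end{table}

For the trace of the current, all commutators with $S$ and $C$ vanish, and
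\begin{eqnarray}
a=-\frac{\chi^\dagger\psi}{x\omega},\qquad
a^-=\frac{2\chi^\dagger S\psi}{x^2W}+\frac{2\chi^\dagger C\psi}{s^2\omega},\qquad
\tilde a=-\frac{\chi^\dagger CS\psi}{s^2W^2}-\frac{\chi^\dagger SC\psi}{xs\omega W}.
\end{eqnarray}
Inserting these into Eq.~(\ref{qua}) produces six structures in $\delta u^L_-$. In
two of them, $(\chi^\dagger SC\psi)\varphi$ and $(\chi^\dagger\psi)CS\varphi$, the
gluon lines cross. The sums of the planar and of the crossed coefficients are
\begin{eqnarray}
H_{\rm pl}=\left(\frac{2}{x^2}-\frac{1}{s^2}\right)\frac{1}{W^2}
+\left(\frac{1}{x\bar x}+\frac{2}{s^2}\right)\frac{1}{\omega^2},\qquad
H_{\rm cr}=\frac{s-z}{xzs\omega W}.
\end{eqnarray}
They satisfy $H_{\rm pl}+H_{\rm cr}=\sum_wH_w$, as they must.

The projection onto color singlets replaces $\psi h^\dagger$ by $1/N_c$ and
$\psi h^\dagger S^a$ by $T^a/(N_cC_F)$, and likewise for the pion. Define
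\begin{eqnarray}
\kappa=1-\frac{1}{N_c^2},\qquad \kappa'=\frac{1}{N_c^2-1}.
\end{eqnarray}
A term from $j^\mu$ has weight 1 if every $S$ stands to the left of $M$ and every
$C$ to the right. The ordering $CMS$ has weight $\kappa'$, and all others vanish.
The trace terms have weight $-1/N_c^2$ if planar and $\kappa'/N_c^2$ if crossed.
With at most one gluon, the trace term is simply $-1/N_c^2$ times the sum over
orderings.

Transverse momenta need no separate calculation, because they enter only through
$\Pi$. The momentum $\tilde l$ of $\psi$ acts as a colorless $S$ with $\nu=0$
placed to the left of $M$. The relative momentum $\tilde p$ in the pion acts as a
colorless $C$ with $y=0$ placed to the right of $M$. The kernels of
$\delta u_+$, labeled by their insertions, are thus
\begin{eqnarray}
H_{\tilde l}=\frac{\kappa(1+x)}{x^2\omega^2},&\qquad&
H_S=\frac{\kappa}{x^2W}\left(\frac2W-\frac{\bar x}{\omega}\right)
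-\frac{1}{N_c^2x^2\omega W},\nonumber\\
H_{\tilde p}=\frac{\kappa}{x^2\bar x\omega^2},&\qquad&
H_C=\frac{\kappa}{\omega^2}\left(\frac{1}{x\bar x}+\frac{x-y}{xs^2}\right)
-\frac{1}{N_c^2xs\omega^2}.\label{lp}
\end{eqnarray}

For $\delta u^L_-$, let $H^{i\to j}$ be the kernel with $i$ partons in the $B$ meson
and $j$ in the pion. Table~\ref{words} shows that $H_{SCM}=H_{CSM}=0$ at $\nu=0$,
and $H_{MSC}=H_{MCS}=0$ at $y=0$. In either limit $H_{SMC}$ reduces to
$H_0=1/(x^2\bar x\omega^2)$. Hence
\begin{eqnarray}
H^{2\to2}=H^{2\to3}=H^{3\to2}=\kappa H_0,\label{h22}
\end{eqnarray}
where $x$ and $\omega$ always refer to the antiquarks. The remaining kernel is
\begin{eqnarray}
H^{3\to3}=H_{SMC}+\kappa'H_{CMS}-\frac{H_{\rm pl}-\kappa'H_{\rm cr}}{N_c^2}
=\kappa H_0-\nu yK,\label{h33}
\end{eqnarray}
with
\begin{eqnarray}
K&=&\frac{3x(W+\omega)+y(W+2\omega)}{x^2s^2\omega^2W^2}
-\frac{1}{\nu y}\left(\frac{R}{N_c^2}+\frac{2\kappa'}{xz\omega W}\right),\nonumber\\
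R&=&\left(\frac{1}{s^2}-\frac{2}{x^2}\right)\frac{1}{W^2}
+\left(\frac{1}{x^2}-\frac{2}{s^2}\right)\frac{1}{\omega^2}
+\frac{z-s}{xzs\omega W}.\label{K}
\end{eqnarray}
In the last step we used $\kappa'/N_c^2=\kappa'-1/N_c^2$.

The color structure of Eq.~(\ref{h33}) can be tested. Constant fields $S$ and $C$
are a pure gauge, so $H^{3\to3}$ at $\nu=y=0$ must follow from the two-parton
kernel. For general transverse momenta, Eqs.~(\ref{glu}) and (\ref{qua}) give
this kernel, before color projection, as
\begin{eqnarray}
\frac{\tilde l\tilde r+(x\tilde r+z\tilde p)(\tilde r-\tilde p)}{x^2z\omega^2},
\end{eqnarray}
where $\tilde l$, $\tilde r$ and $\tilde p$ stand for $\Pi$ acting on $\psi$,
$\varphi$ and $\chi^\dagger$. For $\Pi=S+C$ the color weight of $\tilde l\tilde r$
is $\kappa+\kappa'-1/N_c^2$. That of $\tilde r^2$ and $\tilde p^2$ is
$\kappa'-2/N_c^2$, and that of $\tilde p\tilde r$ is $-2/N_c^2$. The sum is
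$(\kappa-1/N_c^2+2x\kappa')/(x^2z\omega^2)$, in agreement with Eq.~(\ref{h33}).

\section{THREE-PARTON CONTRIBUTIONS}

The form factors are defined by
\begin{eqnarray}
\langle\pi|\bar u\gamma^\mu b|\bar B\rangle&=&f_1P_1^\mu+f_2P_2^\mu,\qquad
\langle\pi|\bar ub|\bar B\rangle=\frac{m_B^2}{m_b}F_0,\nonumber\\
\langle\pi|\bar u\sigma^{\mu\alpha}b|\bar B\rangle&=&
-\frac{2i}{m_B}(P_1^\mu P_2^\alpha-P_2^\mu P_1^\alpha)F_T,
\end{eqnarray}
with $F_+=(f_1+f_2)/2$. We also introduce
\begin{eqnarray}
\Delta\equiv\frac{1}{m_B}\langle\pi|\bar u\gamma^-(\not\! v-1)b|\bar B\rangle
=\frac{m_B}{m_b}F_0-\eta F_T-f_1.\label{delta}
\end{eqnarray}
With $\bar\Lambda=m_B-m_b$, the two large-recoil relations take the form
\begin{eqnarray}
F_0&=&\eta F_++(1-\eta)f_1,\label{rel1}\\
F_T&=&\frac{m_B^2}{q^2}(F_+-F_0)
+\frac1\eta\left(\frac{\bar\Lambda}{m_b}F_0-\Delta\right).\label{rel2}
\end{eqnarray}
The first term of Eq.~(\ref{rel2}) is the Isgur-Wise relation. Our task is to
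calculate $f_1$ and $\Delta$.

We use the standard distribution amplitudes \cite{BJM,BBL}. With Wilson lines and
Fourier transforms along the light rays understood, they are given by
\begin{eqnarray}
\langle0|\bar d\gamma^\mp\gamma_5h|\bar B\rangle&=&if_Bm_B\phi_\pm(\omega),\nonumber\\
\langle0|\bar d\,gG_\mu{}^-\gamma^-\gamma_\perp^\mu\gamma_5h|\bar B\rangle
&=&2f_Bm_B\phi_3(\omega,\nu),\nonumber\\
\langle0|\bar d\gamma^+\gamma_5u|\pi\rangle&=&if_\pi Q\phi_\pi(x),\nonumber\\
\langle0|\bar d\,i\gamma_5\gamma^+\gamma^-u|\pi\rangle&=&2f_\pi m_0\phi_*(x),\nonumber\\
\langle0|\bar d\sigma^{+\mu}\gamma_5\,gG^+{}_\mu u|\pi\rangle
&=&2i\eta_3f_\pi m_0Q^2\phi_{3\pi}(x,y).
\end{eqnarray}
Here $m_0=m_\pi^2/(m_u+m_d)$, and $\phi_*=\phi_P-\frac16d\phi_\sigma/dx$ in terms of
the usual two-parton twist-3 amplitudes. At the endpoints
$\phi_+\sim\omega$, $\phi_-\sim1$, $\phi_3\sim\omega\nu^2$, $\phi_\pi\sim x$,
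$\phi_P\sim1$ and $\phi_{3\pi}\sim xzy^2$. In components the definitions read
\begin{eqnarray}
&&\langle h_\downarrow^\dagger\psi\rangle=c_B\phi_+,\qquad
\langle h_\uparrow^\dagger(\Pi\psi)\rangle=-c_B\omega\phi_-,\qquad
\langle h_\uparrow^\dagger S\psi\rangle=2c_B\frac{\phi_3}{\nu},\nonumber\\
&&\langle\chi^\dagger\varphi^R\rangle=c_\pi\phi_\pi,\qquad
\langle\chi^\dagger(\Pi\varphi^L)\rangle=-c_\pi m_0\bar x\phi_*,\qquad
\langle\chi^\dagger C\varphi^L\rangle=-2c_\pi\eta_3m_0\frac{\phi_{3\pi}}{y},
\label{me}
\end{eqnarray}
with $c_B=-if_Bm_B/4$ and $c_\pi=if_\pi Q/4$. The poles at $\nu=0$ and $y=0$ need
no prescription, since the amplitudes vanish quadratically there. Below, an
integral without a measure runs over all arguments of the distribution
amplitudes in it.

In $\Pi\psi$ the total momentum $W$ is held fixed. For any weight $w(\omega)$ of the
antiquark momentum we therefore have
\begin{eqnarray}
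\int w(\omega)\langle h_\uparrow^\dagger(\tilde l+S)\psi\rangle
=c_B\left[-\int w(\omega)\,\omega\phi_-
+2\int\frac{w(\omega)-w(W)}{\nu}\phi_3\right].\label{shift}
\end{eqnarray}
Grouping the quark fields into meson operators gives a factor $-1$. The overall
normalization is
\begin{eqnarray}
\frac{4g^2\kappa c_Bc_\pi}{Q^2}={\cal N}m_B,\qquad
{\cal N}=\frac{2\pi\alpha_sC_Ff_Bf_\pi}{N_cQ},
\end{eqnarray}
and we write $1/\lambda_B=\int\phi_+/\omega$ and
$\langle x^{-1}\rangle=\int\phi_\pi/x$.

We first recover the leading power. The two vector components are
\begin{eqnarray}
m_Bf_1=4\langle b^{R\dagger}_-u^R_-+b^{L\dagger}_-u^L_-\rangle,\qquad
m_Bf_1+Qf_2=4\langle b^{R\dagger}_+u^R_++b^{L\dagger}_+u^L_+\rangle,\label{vec}
\end{eqnarray}
where the factor 4 includes the left-handed spectator. The field $\delta u^R_-$ gives
$f_1^{(0)}={\cal N}\langle x^{-1}\rangle/\lambda_B$, and $\delta b^R_+$ contributes
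$Qf_1^{(0)}$ to the second expression. Then
$F_+=\xi+[1-1/(2\eta)]f_1^{(0)}$, where Eq.~(\ref{lp}) leads to
\begin{eqnarray}
\xi&=&\frac{\cal N}{2\eta}\Bigg\{\int\frac{\phi_\pi}{x^2}
\left[(1+x)\int\frac{\phi_-}{\omega}
+2\int\phi_3\left(\frac{\bar x}{\omega W^2}+\frac{\kappa'}{\omega\nu W}\right)\right]
\nonumber\\
&&\qquad+m_0\int\frac{\phi_+}{\omega^2}\left[\int\frac{\phi_*}{x^2}
-2\eta_3\int\phi_{3\pi}\left(\frac{3x+y}{x^2s^2}+\frac{\kappa'}{xys}\right)\right]\Bigg\}.
\label{xi}
\end{eqnarray}
These results are known. The terms in $f_1^{(0)}$ agree with \cite{BF01}. Once
$\tilde l$ is completed to $\Pi$, the kernels (\ref{lp}) coincide, up to the
normalization of the operators, with Eqs.~(3.10) and (3.11) of \cite{BBF}.

We now turn to $\Delta$. In components, the conjugate of the current in
Eq.~(\ref{delta}) is
$2[(b^L_+-b^R_-)^\dagger u^R_--(b^R_++b^L_-)^\dagger u^L_-]$. The equation of motion
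trades the small components of the $b$ field for derivatives, as in \cite{GP}.
After removing the phase $e^{-im_bv\cdot x}$, and with $D_v^\pm=D^\pm-m_b$,
Eq.~(\ref{dirac}) gives exactly
\begin{eqnarray}
m_Bm_b\Delta=4\left\langle(D_v^+b^R_--Db^R_+)^\dagger u^R_-
+(D_v^+b^L_--\tilde Db^L_+)^\dagger u^L_-\right\rangle.\label{exact}
\end{eqnarray}
Because of the explicit factor $m_b$, only the leading power of the right-hand side
is needed. It is of order $\epsilon\,h^\dagger a\varphi$. By Eqs.~(\ref{count}) and
(\ref{db}), each of the following costs a further factor $\epsilon$: the response of
the $b$ field to energetic gluons, the terms with $n\geq2$ in $a$, $\tilde a$ and
$\delta u_-$, and the terms with more than one insertion in $u_-$. In particular, no
twist-4 amplitude and no $1/m_b$ correction to the $B$ meson state can contribute.
At $n=0$ both $\tilde a$ and $\delta u^L_-$ vanish, so that
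\begin{eqnarray}
m_Bm_b\Delta=4\left\langle(h_\downarrow^\dagger D_v^+-h_\uparrow^\dagger\Pi)\,
\delta u^R_--h_\downarrow^\dagger\,a\,u^L_-\right\rangle[1+O(\epsilon)].\label{three}
\end{eqnarray}
The derivatives in the parentheses act to the left. The gluon $C$ in the second
term and the gluon $S$ in the third term give non-neutral meson operators, and drop
out. Each remaining term has the color factor $\kappa$ and the kernel $1/(x\omega)$.

For the first term we use $(D_v^++D_v^-)h=0$. The heavy quark has the residual
minus momentum $\bar\Lambda-\omega$, so the matrix element is
$c_B(\omega-\bar\Lambda)\phi_+$. For the second term, the total transverse momentum
of the $B$ meson vanishes, so $h^\dagger\Pi=h^\dagger(\tilde l+S)$, and
Eq.~(\ref{shift}) applies with $w=1/\omega$. For the third term,
$\langle\chi^\dagger u^L_-\rangle=-c_\pi m_0\phi_*/Q$. The three terms give, in this
order,
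\begin{eqnarray}
\Delta=\frac{\cal N}{m_b}\left[\langle x^{-1}\rangle
\left(1-\frac{\bar\Lambda}{\lambda_B}\right)+\langle x^{-1}\rangle(1-2I_B)
+\frac{m_0}{\lambda_B}\int\frac{\phi_*}{x}\right],\label{pre}
\end{eqnarray}
with $I_B$ defined in Eq.~(\ref{mom}) below. The last integral is fixed by the
equation of motion for the pion \cite{BFil}, quoted as Eq.~(3.24) in \cite{BBF},
\begin{eqnarray}
\phi_*(x)=2x\phi_P(x)+2\eta_3\left[\int_0^{\bar x}\frac{dy}{y}\phi_{3\pi}(x,y)
-\int_0^x\frac{dy}{y}\phi_{3\pi}(x-y,y)\right].\label{eom}
\end{eqnarray}
Dividing by $x$ and integrating, with $\int\phi_P=1$, gives
$\int\phi_*/x=2+2\eta_3I_\pi$. We arrive at
\begin{eqnarray}
\Delta=\frac{2\pi\alpha_sC_Ff_Bf_\pi}{N_c\,\eta\,m_Bm_b\lambda_B}
\Big\{2m_0(1+\eta_3I_\pi)
+\langle x^{-1}\rangle\big[2\lambda_B(1-I_B)-\bar\Lambda\big]\Big\},\label{main}
\end{eqnarray}
where the entire three-parton dependence resides in
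\begin{eqnarray}
I_\pi=\int dx\,dy\,\frac{\phi_{3\pi}(x,y)}{x(x+y)},\qquad
I_B=\int d\omega\,d\nu\,\frac{\phi_3(\omega,\nu)}{\omega(\omega+\nu)}.\label{mom}
\end{eqnarray}
All integrals converge at the endpoints. Equations~(\ref{rel2}) and (\ref{main})
give the complete $O(\alpha_s/m_B)$ correction to the Isgur-Wise relation.

Retaining $k_T$ in the gluon propagator does not change this result at the accuracy
considered. Each term of Eq.~(\ref{three}) has the form
$\int dx\,d\omega\,G(x,\omega)/(Qx\omega)$. The endpoint behavior above and
Eq.~(\ref{eom}) imply $G=O(x\omega)$. Replacing the denominator by $Qx\omega+k_T^2$,
with $k_T\sim\Lambda$, changes the integral by
\begin{eqnarray}
-k_T^2\int dx\,d\omega\,\frac{G(x,\omega)}{Qx\omega\,(Qx\omega+k_T^2)},
\end{eqnarray}
which is of relative order $\epsilon\ln^2\epsilon$. The lowest-order $k_T$ and
collinear formulas for $\Delta$ thus agree.

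Equation~(\ref{pre}) admits two checks. First, integrate the soft operator in
Eq.~(\ref{three}) with unit weight. The moments
$\int\omega\phi_+=4\bar\Lambda/3$ and $\int\omega\phi_-=2\bar\Lambda/3$ \cite{GN}
give $c_B\bar\Lambda$. This is the value required by the ratio $m_B/m_b$ of the
pseudoscalar and axial $B$-to-vacuum matrix elements.

Second, light-quark masses of order $\Lambda$ count as insertions. They only add
$c_Bm_d\phi_+$ to $\langle h_\uparrow^\dagger(\Pi\psi)\rangle$ and modify $\phi_*$, so
Eq.~(\ref{pre}) holds with $\bar\Lambda\to\bar\Lambda+m_d$. For nonrelativistic bound
states, $\lambda_B=\bar\Lambda=m_d$, $I_B=0$ and $m_0\phi_*=m_P\phi_\pi$, where
$m_P=m_u+m_d$. The prediction is then $\Delta/f_1=m_P/m_b$. This can be compared with
a direct calculation in the Feynman gauge. Let $v'$ be the velocity of the light
meson, $\gamma=v\cdot v'\gg1$, $k=m_d(v-v')$ and $p=m_Pv'-m_dv$. Only the exchange
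with the $b$ quark contributes to $\Delta$, and the exchange with the light quark
dominates $f_1$. Up to a common factor,
\begin{eqnarray}
\Delta&\propto&\frac{{\rm tr}[(1+\not\! v')\gamma^-(\not\! v-1)\not\! k\,(\not\! v-2)]}
{(2m_bv\cdot k+k^2)\,k^2}\simeq\frac{-8m_d\gamma}{4m_bm_d^3\gamma^2},\nonumber\\
f_1&\propto&\frac{{\rm tr}[(\not\! v'-2)(\not\! p+m_u)\gamma^-(1+\not\! v)]}
{(p^2-m_u^2)\,k^2}\simeq\frac{-8m_d\gamma}{4m_Pm_d^3\gamma^2}.
\end{eqnarray}
The ratio is $m_P/m_b$, as predicted.

We next calculate the power correction to $f_1$. By Eq.~(\ref{db}), energetic gluons
attached to the $b$ quark affect the first expression in Eq.~(\ref{vec}) only at
relative order $\epsilon^2$. The whole chiral-odd correction of order $\epsilon$ is
therefore $-4\langle h_\uparrow^\dagger\delta u^L_-\rangle/m_B$. According to
Eqs.~(\ref{h22}) and (\ref{h33}), the terms $\kappa H_0$ of the four amplitudes
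combine into the product of $\langle h_\uparrow^\dagger(\tilde l+S)\psi\rangle$ and
$\langle\chi^\dagger(\Pi\varphi^L)\rangle$. Using Eq.~(\ref{shift}) with
$w=1/\omega^2$, and restoring a factor $1/Q$, we obtain
\begin{eqnarray}
f_1^{\rm odd}=\frac{{\cal N}m_0}{Q}\left\{\int\frac{\phi_*}{x^2}
\left[\int\frac{\phi_-}{\omega}-2\int\frac{W+\omega}{\omega^2W^2}\phi_3\right]
+\frac{4\eta_3}{\kappa}\int\phi_3\,\phi_{3\pi}\,K\right\},\label{odd}
\end{eqnarray}
with $K$ from Eq.~(\ref{K}). The first term has the form of the two-parton result in
\cite{TLS}, with $\phi_-$ as the $B$ meson amplitude. The other terms are the explicit
three-parton corrections to Eq.~(\ref{rel1}). The last one is not suppressed by any
power of $\alpha_s$, $1/m_B$ or $1/N_c$ relative to the first.

Like Eq.~(\ref{xi}), Eq.~(\ref{odd}) diverges logarithmically at $x\to0$ and
$\omega\to0$. It is a regulated formula in the same sense as that of \cite{BBF}. Its
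kernels are unambiguous, and fix the $k_T\to0$ limit of any gauge-invariant
$k_T$-dependent treatment. Its value depends on the endpoint prescription, so we
quote none.

For $\Delta$ an estimate can be made in closed form. We take the models
\cite{BBL,BJM}
\begin{eqnarray}
\phi_{3\pi}=360\,xzy^2\left[1+\frac{\omega_3}{2}(7y-3)\right],\qquad
\phi_3=\frac{\lambda_E^2-\lambda_H^2}{6\lambda_B^5}\,\omega\nu^2e^{-W/\lambda_B},
\end{eqnarray}
which give
\begin{eqnarray}
I_\pi=10+\frac34\omega_3,\qquad I_B=\frac{\lambda_E^2-\lambda_H^2}{9\lambda_B^2}.
\end{eqnarray}
The sum $\lambda_E^2+\lambda_H^2$, which appears in \cite{CL12}, normalizes a twist-4
amplitude \cite{BJM} and does not occur here. To ease comparison we adopt the inputs
of \cite{CL12}: $f_B=0.2$ GeV, $f_\pi=0.13$ GeV, $m_B=5.28$ GeV, $m_0=1.4$ GeV,
$\alpha_s=0.5$, $\eta_3=0.015$, $\omega_3=-3$ and
$\langle x^{-1}\rangle=3(1+0.44+0.25)$. In addition we choose $\lambda_B=0.4$ GeV and
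$\bar\Lambda=0.6$ GeV. The terms of Eq.~(\ref{main}) are listed in Table~\ref{num}.

\begin{table}[t]
\begin{center}
\begin{tabular}{c||cccc|c}\hline\hline
$\lambda_E^2-\lambda_H^2$ (GeV$^2$) & $2m_0$ & $2\lambda_B-\bar\Lambda$ &
$I_\pi$ & $I_B$ & total\\\hline
$-0.07$ \cite{GN} & 1.03 & 0.37 & 0.12 & 0.07 & 1.59\\
$-0.03$ \cite{NT} & 1.03 & 0.37 & 0.12 & 0.03 & 1.55\\\hline\hline
\end{tabular}
\end{center}
\caption{Contributions to $\eta\Delta$ in units of $10^{-2}$. They do not depend on
$q^2$ at fixed $\alpha_s$.}\label{num}
\end{table}

For these illustrative inputs, $\Delta(0)$ is about 5\% of $F_+(0)\approx0.3$. It
cancels about 40\% of the kinematic term $\bar\Lambda F_0/m_b$ in Eq.~(\ref{rel2}). The
two three-parton terms have the same sign, and make up 10--12\% of $\Delta$. In a
comparison with data or lattice results, the known leading-power loop corrections
\cite{BF01,BY} must be added to Eq.~(\ref{main}).

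\section{CONCLUSION}

We have extended the three-parton contributions to the $B\to\pi$ form factors beyond
leading power. Angular momentum conservation selects a sector in which partons carry
transverse momentum while staying on shell. In this sector the twist-3 kernels are
gauge invariant and follow in closed form, including the one with three partons in
both mesons. The $O(\alpha_s/m_B)$ correction to the Isgur-Wise relation was obtained
completely. It is free of endpoint singularities, and its three-parton part is
determined by the moments $I_\pi$ and $I_B$. The chirally enhanced correction to the
relation between $F_0$ and $F_+$ was also derived, though its convolutions require an
endpoint regulator. The chiral-even part of that correction, and the factorization of
$\Delta$ at higher orders in $\alpha_s$, remain to be studied.

\end{document}
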